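# The Cohomology of the Lyons Group via the Centralizer of a Four-Group

Claude

*Autonomous unpublished manuscript*

## §0 INTRODUCTION

The Lyons group $Ly$ is a sporadic simple group of 2-rank four. Its mod 2 cohomology was determined by Adem, Karagueuzian, Milgram and Umland [AKMU], building on the calculations for $M_{22}$ [AM2] and $McL$ [AM3]. We give a short proof of their theorem. It can be checked by hand, and the only cohomology rings it takes as known are those of elementary abelian groups.

The group $Ly$ has two classes of maximal elementary abelian 2-subgroups, represented by $E=2^4$ and $M=2^3$. Their normalizers induce $A_7$ and $L_3(2)$ on them. Writing $d_i$ for the Dickson invariant of degree $i$, the result is

**Theorem 4.2** ([AKMU], Theorem 7.3)

*Restriction to $E$ and $M$ gives a short exact sequence*

$$0\to H^*(Ly)\to H^*(E)^{A_7}\oplus \mathbb F_2[d_4^2,d_6^2,d_7](1,d_4d_7,d_6d_7,d_4d_6d_7)\to \mathbb F_2[h_8,h_{12}]\to 0 .$$

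*The last map is a ring homomorphism on each summand. It sends $d_8$ and $d_4^2$ to $h_8$, and $d_{12}$ and $d_6^2$ to $h_{12}$.* ∎

The proof in [AKMU], the only earlier one we know, climbs the chain $2A_8\subset 2S_8\subset 2A_{10}\subset Ly$. It draws on the cohomology of $A_8$, $S_8$ and the Sylow 2-subgroup of $M_{22}$. It also needs a machine computation of the $L_3(2)$-invariants of $2^4$, a Stiefel–Whitney class of a representation of $Ly$, and two calculations of intersections of subrings. None of these is used here. Nor is the explicit form of $H^*(E)^{A_7}$, which is recorded in [AM3, 2.6].

We start instead from the four-group $V=E\cap M$ and a subgroup $C\cong UT_3(4){:}S_3$ of its centralizer. The spectral sequence of the central extension $V\to C\to C/V$ has only two nonzero differentials, and it gives

**Theorem 2.4**

*Restriction identifies $H^*(C)$ with the ring of pairs in $H^*(E)^{N_C(E)}\oplus H^*(M)^{N_C(M)}$ whose components agree on $V$.* ∎

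There is an extension $N=C{:}2$ of odd index in $Ly$. The extra involution permutes a monomial basis of the $\mathcal E_\infty$-term, and from this we deduce

**Theorem 3.2**

*The ring $H^*(N)$ is detected on elementary abelian subgroups, and it restricts onto $H^*(C)^{N/C}$.* ∎

Two transfers then finish the calculation. We do not recover $H^*(2A_8)$, which is a separate result of [AKMU].

Several ingredients come from earlier work. The subgroups $E$ and $M$, and the description of the Sylow 2-subgroup as $UT_3(4){:}2^2$, appear in [AKMU, §5]; we derive what we need of them afresh. The cohomology of $UT_3(4)$ was computed in [AM4] and [Ma]. The device of extending scalars to diagonalize an automorphism of odd order is used in Clark's calculation for $U_3(4)$ ([Cl], see also [Gr]), where the first two differentials have the same shape as ours. The argument of §3 is modelled on Quillen's detection theorem for wreath products [Q], and the transfers of §4 follow the proof of the Cárdenas–Kuhn theorem (see [AM1]). What is new is the choice of $C$, for which the $\mathcal E_4$-term is already detected on $E$ and $M$, and the resulting passage to $Ly$.

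We construct the subgroups in §1, compute $H^*(C)$ in §2, pass to $N$ in §3, and treat $Ly$ in §4. Standard properties of the transfer and of the Lyndon–Hochschild–Serre spectral sequence $\mathcal E_r$ may be found in [AM1] or [Ev]. Coefficients are $\mathbb F_2$, except in §§2–3, where we extend scalars to $\mathbb F_4$. This extension does not affect the truth of Theorems 2.4 and 3.2.

## §1. THE SUBGROUPS

Put $G=Ly$. We use two published facts.

- $G$ has one class of involutions, and the centralizer $\Gamma$ of an involution $z$ is the nonsplit double cover $2A_{11}$ ([Ly], [Co]).
- An involution of $A_{11}$ lifts to an involution of $2A_{11}$ if it has cycle type $2^4$, and to an element of order four if it has type $2^2$ ([Sc], [Co]).

In particular the 2-part of $|G|$ is that of $11!$, namely $2^8$. A tilde will denote the image in $A_{11}$. Call a subgroup of $A_{11}$ *pure* if all its nonidentity elements have type $2^4$. The elementary abelian subgroups of $\Gamma$ containing $z$ are exactly the preimages of the pure subgroups.

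Label the first eight letters by the quaternion group $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Embed $S_8$ in $A_{11}$ by multiplying odd permutations by $(9,10)$. Define

$$\tilde E=\{x\mapsto \pm x,\ \pm\mathbf ix\mathbf j,\ \pm\mathbf jx\mathbf k,\ \pm\mathbf kx\mathbf i\},\qquad \tilde F=\{x\mapsto \pm x,\ \pm\mathbf jx\mathbf i,\ \pm\mathbf kx\mathbf j,\ \pm\mathbf ix\mathbf k\},$$

and the following elements of $S_8$:

$$\begin{aligned}
\tilde t&:x\mapsto -x, & \tilde\theta&=(\mathbf i,\mathbf j,\mathbf k)(-\mathbf i,-\mathbf j,-\mathbf k),\\
\tilde s&=(1,-1)(\mathbf i,\mathbf j)(-\mathbf i,-\mathbf j), & \tilde g&=(1,-1)(\mathbf i,-\mathbf j)(-\mathbf i,\mathbf j)(\mathbf k,-\mathbf k).
\end{aligned}$$

The groups $\tilde E$ and $\tilde F$ are elementary abelian and regular on $Q_8$, and $\tilde E\cap\tilde F=[\tilde E,\tilde F]=\langle\tilde t\rangle$. The four-groups $\tilde M=\langle\tilde t,\tilde s\rangle$ and $\langle\tilde s,\tilde g\rangle$ are pure, while $\tilde t\tilde g$ has type $2^2$. Both $\tilde s$ and $\tilde g$ invert $\tilde\theta$.

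The maps $\tilde\theta$ and $\tilde t\tilde s$ are automorphisms of $Q_8$, and $\tilde t\tilde g$ is an anti-automorphism. From this one reads off that $\tilde s$ interchanges $\tilde E$ and $\tilde F$, while $\tilde\theta$ and $\tilde g$ normalize each of them and generate the automorphism group of $\tilde E/\langle\tilde t\rangle$.

Let $E,F,M,V$ be the preimages in $\Gamma$ of $\tilde E,\tilde F,\tilde M,\langle\tilde t\rangle$. They are elementary abelian of ranks $4,4,3,2$. Let $\theta$ be the lift of $\tilde\theta$ of order three, and choose lifts $s,g$ of $\tilde s,\tilde g$. Then $s$ and $g$ are commuting involutions which invert $\theta$. Set

$$U=EF,\qquad C=U{:}\langle\theta,s\rangle,\qquad N=C{:}\langle g\rangle .$$

The group $V$ is central in $C$: it lies in the abelian groups $E,F,M$, and $\theta$ has odd order and fixes $z$. On the other hand $g$ does not centralize $V$, since $\tilde t\tilde g$ lifts to an element of order four. Thus $|U|=2^6$, $|C|=2^7\cdot3$ and $|N|=2^8\cdot 3$. In particular $N$ has odd index in $G$.

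**Lemma 1.1**:
*Let $\omega$ generate $\mathbb F_4^\times$. There are isomorphisms $a:E/V\to\mathbb F_4$, $c:F/V\to\mathbb F_4$ and $b:V\to\mathbb F_4$ such that*

$$b([e,f])=a(e)c(f)\qquad(e\in E,\ f\in F).$$

*In these coordinates $\theta$ multiplies $a$ by $\omega$ and $c$ by $\omega^{-1}$, the element $s$ interchanges $a$ and $c$, and $g$ acts on all three by Galois conjugation.*

**Proof**: Choose $a$ so that $\theta$ and $g$ act on $E/V$ as stated, and put $c(f)=a(f^s)$. The subgroup $[E,F]\subset V$ maps onto $\langle\tilde t\rangle$ and is $g$-invariant, so it equals $V$. The commutator pairing $E/V\times F/V\to V$ is biadditive and $\theta$-invariant. It therefore factors through $\mathbb F_4\otimes_{\mathbb F_4}\mathbb F_4=\mathbb F_4$. The induced map $\mathbb F_4\to V$ is onto, and we let $b$ be its inverse. ∎

**Lemma 1.2**:
*The maximal elementary abelian subgroups of $C$ are $E$, $F$ and the conjugates of $M$. The group $N_U(M)$ has order $16$ and induces on $M$ all four automorphisms which fix $V$ pointwise.*

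**Proof**: Since $(ef)^2=[e,f]$, Lemma 1.1 shows that the involutions of $U$ lie in $E\cup F$, and that no element of $E\setminus V$ commutes with one of $F\setminus V$.

An involution of $C\setminus U$ is conjugate into $Us$, because $C/U\cong S_3$. It is then conjugate into $Vs$, because $U\langle s\rangle/V\cong (E/V)\wr\langle s\rangle$. The elements of $U$ which commute with $s$ modulo $V$ are the sixteen elements $x=ee^sv$, with $e\in E$ and $v\in V$. For these, $b([x,s])=b([e,e^s])=a(e)^2$. Hence $C_C(s)=M$, and conjugation by these elements carries $s$ to every element of $Vs$. ∎

**Lemma 1.3**:

(1) *Every maximal elementary abelian 2-subgroup of $G$ is conjugate to $E$ or $M$, and both are maximal.*

(2) *$N_G(E)$ induces $A_7$ on $E$, and the stabilizer of $V$ in it induces $GL(V)$ on $V$.*

(3) *$N_G(M)$ induces $L_3(2)$ on $M$, and $[N_G(M):N_N(M)]$ is odd.*

(4) *The only elementary abelian subgroups of rank four in $N$ are $E$ and $F$.*

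**Proof**: Each nonidentity element of a pure group fixes three letters. So a pure group of order $2^r$ has $3+8/2^r$ orbits, and $r\le3$.

If $r=3$ there are four orbits. None has length four, since a nonidentity element would fix it pointwise. The lengths are therefore $8,1,1,1$. If $r=2$ the lengths are $4,4,1,1,1$ or $4,2,2,2,1$, and in the second case the three orbits of length two have distinct stabilizers.

In each case the orbit lengths determine the group up to conjugacy in $S_{11}$. They also do so in $A_{11}$, since the centralizer contains a transposition. Thus every pure group is conjugate to $\tilde M$, which has orbit lengths $4,2,2,2,1$, or to a subgroup of $\tilde E$. These alternatives are exclusive because $\tilde M$ moves ten letters. As all involutions of $G$ are conjugate to $z$, this proves (1).

Let $X=E$ or $M$. Conjugating any involution of $X$ to $z$ carries $X$ to a $\Gamma$-conjugate of $X$. Hence $N_G(X)$ is transitive on the involutions of $X$. The centralizers of $\tilde E$ and $\tilde M$ in $S_{11}$ are $\tilde E\times S_3$ and $2^2\times2^3$, and their normalizers in $A_{11}$ induce all their automorphisms. Consequently

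$$|N_G(E)|=15\cdot48\cdot168,\qquad |N_G(M)|=7\cdot32\cdot6=2^6\cdot21 .$$

The group $C_G(E)$ is the preimage of $\tilde E\times A_3$, of order $48$. So $N_G(E)$ induces a subgroup of order $2520$ in $GL_4(2)\cong A_8$, and such a subgroup is an $A_7$. Also $N_\Gamma(E)$ is transitive on the four-groups of $E$ containing $z$. It follows that the stabilizer of $V$ in $N_G(E)$ is transitive on the involutions of $V$. It contains $g$, so it induces $GL(V)$. This proves (2).

The group induced on $M$ has order divisible by $7$, and by Lemma 1.2 it has even order. It is therefore all of $L_3(2)$. Moreover $N_N(M)$ contains $N_U(M)\langle s,g\rangle$, of order $2^6$. This proves (3).

Finally, let $X\subset N$ be elementary abelian of rank four. By (1) it contains $z$, and by the orbit count $\tilde X$ is regular on $Q_8$. A regular abelian group is its own centralizer in $S_8$, and $\tilde t$ is central in $\tilde N$. Hence $V\subset X$, so $X\subset C$, and Lemma 1.2 gives (4). ∎

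## §2. THE COHOMOLOGY OF $C$

In this section and the next, coefficients are in $\mathbb F_4$. Write $a',b',c'$ for the Galois conjugates of $a,b,c$. Extend $b$ to $E=V\times[E,\theta]$ and to $M=V\times\langle s\rangle$ by zero on the second factors. Let $y:C\to\mathbb F_2$ be the homomorphism with kernel $U\langle\theta\rangle$. Then

$$H^*(E)=\mathbb F_4[a,a',b,b'],\qquad H^*(M)=\mathbb F_4[y,b,b'],\qquad H^*(U/V)=\mathbb F_4[a,a',c,c'].$$

The $\mathbb F_4$-linear extension of $Sq^1$ satisfies $Sq^1a=a'^2$ and $Sq^1a'=a^2$, and likewise for $b$ and $c$.

Restriction maps $H^*(C)$ into the ring

$$\Lambda=\{(u,w)\in H^*(E)^{N_C(E)}\oplus H^*(M)^{N_C(M)}\ :\ u|_V=w|_V\}.$$

Define the *height* of a monomial to be its degree in $a,a',y$. The *initial form* of a polynomial, or of a pair of polynomials, is its nonzero component of least height. The spectral sequences for $V\subset E$ and $V\subset M$ collapse, and their column $p$ consists of the polynomials of height $p$.

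Let $L\subset H^*(E)\oplus H^*(M)$ be the space with the following basis, where $i,j,k,l\geq 0$:

(i) $(b^{4k}b'^{4l},\ b^{4k}b'^{4l})$;

(ii) $(0,\ y^ib^{2k}b'^{2l})$ with $i>0$;

(iii) $(a^ia'^jb^{2k}b'^{2l},\ 0)$ with $i+j>0$ and $i\equiv j \pmod 3$, where $l$ is even if $i=0$ and $k$ is even if $j=0$.

We show that $L$ bounds $\Lambda$ from above, and then that the spectral sequence of $C$ attains this bound.

**Lemma 2.1**:
*Every $u\in H^*(E)^{N_C(E)}$ satisfies $u|_V\in\mathbb F_4[b^4,b'^4]$. The initial form of every nonzero element of $\Lambda$ lies in $L$.*

**Proof**: By Lemma 1.1, $F$ acts on $H^*(E)$ through the substitutions

$$b\mapsto b+\lambda a,\qquad b'\mapsto b'+\lambda^2a'\qquad(\lambda\in\mathbb F_4).$$

Let $u_0$ be the initial form of an invariant $u$. Comparing terms of the next height gives

$$\lambda a\,\frac{\partial u_0}{\partial b}+\lambda^2a'\,\frac{\partial u_0}{\partial b'}=0\qquad\text{for all }\lambda\in\mathbb F_4 .$$

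Both derivatives therefore vanish, so $u_0$ is a sum of multiples of monomials $a^ia'^jb^{2k}b'^{2l}$. Invariance under $\theta$ gives $i\equiv j\pmod3$.

Now set $a=0$ in $u$. The result is invariant under all the translations $b'\mapsto b'+\lambda^2a'$, so it is a polynomial in $a'$, $b$ and $b'^4+a'^3b'$. Its initial form is thus a polynomial in $a',b,b'^4$. Hence $l$ is even in each monomial of $u_0$ with $i=0$. Symmetrically, $k$ is even when $j=0$. The case $i=j=0$ is the first assertion.

By Lemma 1.2, $N_C(M)$ acts on $H^*(M)$ by $b\mapsto b+\lambda y$, $b'\mapsto b'+\lambda^2y$. The same comparison of terms shows that the initial form of an invariant is a polynomial in $y,b^2,b'^2$. Finally, the two components of an element of $\Lambda$ have the same part of height zero. ∎

Consider now the spectral sequence of the central extension $V\to C\to C/V$, with $\mathcal E_2=H^*(C/V)[b,b']$. We write its differentials as $d^r$, and put $q=d^2b$ and $q'=d^2b'$. On $U/V$ the extension class is the squaring map $ef\mapsto[e,f]$. So $q$ and $q'$ restrict there to $ac$ and $a'c'$.

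The subgroup $B=U\langle\theta\rangle/V$ has index two in $C/V$. Its cohomology has as a basis the monomials $m=a^ia'^jc^kc'^l$ with $i+l\equiv j+k\pmod 3$. Write $[m]$ for the transfer of $m$ to $C/V$. It restricts to $m+m^s$ on $B$, and Frobenius reciprocity gives

$$y[m]=0,\qquad q[m]=[ac\,m],\qquad q'[m]=[a'c'm],\qquad [m][n]=[m(n+n^s)].$$

**Lemma 2.2**:
*We have $\mathcal E_3=(K\oplus D)\otimes\mathbb F_4[b^2,b'^2]$, where*

- *$K$ has basis $y^i$ $(i>0)$ and $[a^ia'^j]$ $(i,j>0,\ i\equiv j \bmod 3)$;*
- *$D$ has basis $1$ and $[a^ic'^j]$ $(i+j>0,\ i+j\equiv0 \bmod 3)$.*

*Moreover $d^3(b^2)=[a^2c']$ and $d^3(b'^2)=[ac'^2]$.*

**Proof**: The involution $s$ permutes the monomial basis of $H^*(B)$ and fixes just the monomials $(ac)^k(a'c')^l$. So $H^*(\langle s\rangle;H^*(B))$ has a basis consisting of the elements $y^i(ac)^k(a'c')^l$, together with one element $m+m^s$ for each pair $m\ne m^s$. These are represented by the classes $y^iq^kq'^l$ and $[m]$. Hence the spectral sequence for $B\triangleleft C/V$ collapses, and these classes form a basis of $H^*(C/V)$.

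It follows that $H^*(C/V)$ is free over $\mathbb F_4[q,q']$. A basis consists of the $y^i$ ($i\geq 0$) and the $[m]$, where $m\ne1$ is divisible by neither $ac$ nor $a'c'$ and is taken up to the action of $s$. These are the listed elements. In particular $q,q'$ is a regular sequence, and $\mathcal E_3$ is as stated.

By the transgression theorem, $b^2=Sq^1b'$ transgresses to $Sq^1q'$. This class restricts on $B$ to $Sq^1(a'c')=a^2c'+a'c^2$. So it differs from $[a^2c']$ by a linear combination of $y^3$, $yq$ and $yq'$. The extension splits over $\langle s\rangle$, so $q$, $q'$ and $Sq^1q'$ vanish on that subgroup, as does $[a^2c']$. Therefore $y^3$ does not occur, and $d^3(b^2)=[a^2c']$. The formula for $b'^2$ follows in the same way. ∎

**Lemma 2.3**:
*Restriction to the spectral sequences of $E$ and $M$ maps $\mathcal E_4$ isomorphically onto $L$.*

**Proof**: In $K\oplus D$ the class $[m]$ is zero whenever $ac$ or $a'c'$ divides $m$. By the product formulas, $[a^2c']$ and $[ac'^2]$ therefore annihilate $K$. On $D$ they act by

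$$[a^2c'][a^ic'^j]=[a^{i+2}c'^{j+1}],\qquad [ac'^2][a^ic'^j]=[a^{i+1}c'^{j+2}].$$

Identify $D$ with the span of the monomials of degree divisible by three in $\mathbb F_4[\xi,\eta]$, by $1\leftrightarrow 1$ and $[a^ic'^j]\leftrightarrow\xi^i\eta^j$. The two operators become multiplication by $\xi^2\eta$ and $\xi\eta^2$.

Thus $\mathcal E_4$ is free over $\mathbb F_4[b^4,b'^4]$ on the direct sum of $K(1,b^2,b'^2,b^2b'^2)$ and the homology of the complex

$$D\,b^2b'^2\longrightarrow D\,b^2\oplus D\,b'^2\longrightarrow D,$$

whose maps are

$$P\,b^2b'^2\mapsto P\xi\eta\,(\eta b^2+\xi b'^2),\qquad P_1b^2+P_2b'^2\mapsto \xi\eta\,(\xi P_1+\eta P_2).$$

The first map is injective. The cokernel of the second has basis $1,\xi^{3n},\eta^{3n}$ with $n>0$. The cycles in the middle are the elements $R(\eta b^2+\xi b'^2)$, where the terms of $R$ have degree $\equiv2\pmod3$. Such a cycle is a boundary exactly when $\xi\eta$ divides $R$. So the middle homology has a basis given by $R=\xi^{3n-1}$ and $R=\eta^{3n-1}$.

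Restriction to $E$ kills $y$ and sends $[m]$ to $m+m^s$ evaluated at $c=c'=0$. Restriction to $M$ preserves $y$ and kills every $[m]$. Our basis of $\mathcal E_4$ over $\mathbb F_4[b^4,b'^4]$ therefore restricts as follows, where $\mu$ runs through $1,b^2,b'^2,b^2b'^2$ and $i,j,n>0$.

| class in $\mathcal E_4$ | on $E$ | on $M$ |
|---|---|---|
| $1$ | $1$ | $1$ |
| $y^i\mu$ | $0$ | $y^i\mu$ |
| $[a^ia'^j]\mu$ | $a^ia'^j\mu$ | $0$ |
| $[a^{3n}]$ | $a^{3n}$ | $0$ |
| $[c'^{3n}]$ | $a'^{3n}$ | $0$ |
| $[a^{3n-1}c']b^2+[a^{3n}]b'^2$ | $a^{3n}b'^2$ | $0$ |
| $[c'^{3n}]b^2+[ac'^{3n-1}]b'^2$ | $a'^{3n}b^2$ | $0$ |

Multiplying by the monomials in $b^4,b'^4$ produces each basis element of $L$ exactly once. ∎

**Theorem 2.4**:
*Restriction is an isomorphism $H^*(C)\to\Lambda$. The initial forms of elements of $\Lambda$ span $L$.*

**Proof**: By Lemma 2.3, $\mathcal E_4$ embeds in a spectral sequence whose differentials are all zero. Hence $\mathcal E_4=\mathcal E_\infty$. Restriction is thus injective on the associated graded of $H^*(C)$, so it is injective. Also, every nonzero element of $L$ of a single height is the initial form of a restricted class.

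Given a nonzero element of $\Lambda$, Lemma 2.1 now lets us subtract a restricted class with the same initial form. This raises the least height. In a fixed degree the process terminates, so restriction is onto. ∎

**Remark**: The element $\theta$ is essential here. For the Sylow 2-subgroup $U\langle s\rangle$ of $C$, the class $[ac']$ survives in degree two and vanishes on every elementary abelian subgroup.

## §3. THE COHOMOLOGY OF $N$

The involution $g$ normalizes $E$ and $M$. On their cohomology it fixes $y$ and interchanges $a$ with $a'$ and $b$ with $b'$. In particular it permutes the basis of $L$.

Put $E_0=C_E(g)$ and $M_0=C_M(g)$. Restriction to these subgroups simply identifies $a'$ with $a$ and $b'$ with $b$, so that $H^*(E_0)=\mathbb F_4[a,b]$ and $H^*(M_0)=\mathbb F_4[y,b]$.

**Lemma 3.1**:
*A class $x\in H^*(C)^g$ which vanishes on $E_0$ and $M_0$ lies in $(1+g)H^*(C)$.*

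**Proof**: Regard $x\neq 0$ as an element of $\Lambda$, and let $x_0\in L$ be its initial form. Then $x_0$ is also $g$-invariant and vanishes on $E_0$ and $M_0$.

The $g$-fixed monomials $(aa')^i(bb')^k$ restrict to distinct monomials on $E_0$, and the $g$-fixed monomials $y^i(bb')^k$ restrict to distinct monomials on $M_0$. The sum over an orbit of length two restricts to zero. So no $g$-fixed basis element of $L$ occurs in $x_0$. Hence $x_0=(1+g)x_1$ for some $x_1\in L$ of the same height.

By Theorem 2.4 there is $v\in H^*(C)$ with initial form $x_1$. The class $x-(1+g)v$ again satisfies the hypotheses, and it is zero or has greater least height. We conclude by induction. ∎

**Theorem 3.2**:
*The restriction $H^*(N)\to H^*(C)^g$ is onto. The ring $H^*(N)$ is detected on the elementary abelian subgroups $E$, $M$, $E_0\times\langle g\rangle$ and $M_0\times\langle g\rangle$.*

**Proof**: In the spectral sequence for $C\triangleleft N$, each column $p>0$ of $\mathcal E_2$ is

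$$H^p(\langle g\rangle;H^*(C))=H^*(C)^g/(1+g)H^*(C).$$

By Lemma 3.1 these columns inject into the corresponding columns for $E_0\times\langle g\rangle$ and $M_0\times\langle g\rangle$, whose spectral sequences collapse. Every differential lands in a column $p>0$, so all differentials vanish. This gives the surjectivity.

A class which vanishes on $E$ and $M$ vanishes on $C$, by Theorem 2.4. It therefore has positive filtration. If it is nonzero, it is detected on one of the two product groups. ∎

**Remark**: Detection on elementary abelian subgroups follows for every group containing $N$ with odd index. Besides $Ly$, this includes the subgroups $2S_8$, $2A_{10}$ and $2A_{11}$ of $\Gamma$.

## §4. THE COHOMOLOGY OF THE LYONS GROUP

We return to $\mathbb F_2$ coefficients. The Dickson invariants of $X=V,M,E$ are the coefficients of $\prod_{\ell\in H^1(X)}(T+\ell)$. These three products are

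$$T^4+d_2T^2+d_3T,\qquad T^8+d_4T^4+d_6T^2+d_7T,\qquad T^{16}+d_8T^8+d_{12}T^4+d_{14}T^2+d_{15}T .$$

By Dickson's theorem (see [AM1]), $H^*(V)^{GL(V)}=\mathbb F_2[d_2,d_3]$ and $H^*(M)^{L_3(2)}=\mathbb F_2[d_4,d_6,d_7]$. On $V$ the second product restricts to the square of the first, and the third to its fourth power. Hence

$$d_4|_V=d_2^2,\qquad d_6|_V=d_3^2,\qquad d_7|_V=0,\qquad d_8|_V=d_2^4,\qquad d_{12}|_V=d_3^4. \tag{1}$$

The transfer to an elementary abelian group from a proper subgroup is zero, because the corresponding restriction is onto and the index is even. So for elementary abelian $X\subset G$ and $\alpha\in H^*(N)$, the double coset formula reads

$$(\mathrm{tr}_N^G\,\alpha)|_X=\sum_{xN\in (G/N)^X}c_x^*\big(\alpha|_{x^{-1}Xx}\big), \tag{2}$$

where $c_x:X\to x^{-1}Xx$ is conjugation. The number of terms is odd, since $[G:N]$ is odd.

**Proposition 4.1**:
*Restriction identifies $H^*(G)$ with the ring of pairs*

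$$\{(u,w)\in H^*(E)^{A_7}\oplus\mathbb F_2[d_4,d_6,d_7]\ :\ u|_V=w|_V\}.$$

**Proof**: By Lemma 1.3 the image lies in this ring. Since $H^*(G)$ injects into $H^*(N)$, Theorem 3.2 and Lemma 1.3(1) show that $E$ and $M$ detect $H^*(G)$. It remains to realize a given pair $(u,w)$.

The pair is a $g$-invariant element of $\Lambda$. By Theorems 2.4 and 3.2 there is $\alpha\in H^*(N)$ with $\alpha|_E=u$. Apply (2) with $X=E$. By Lemma 1.3(4), $x^{-1}Ex$ is $E$ or $F=E^s$, so each coset in the sum has a representative in $N_G(E)$. Each term therefore equals $u$, and $(\mathrm{tr}_N^G\alpha)|_E=u$.

Subtracting this class, we may assume that $u=0$. Then $w|_V=0$, so (1) gives $w=d_7P$ with $P\in\mathbb F_2[d_4,d_6,d_7]$.

Choose a basis $\beta_1,\beta_2$ of $H^1(V)$ interchanged by $g$, and extend it to $M$ by $\beta_i(s)=0$. The classes $n_i=\beta_i(\beta_i+y)$ are invariant under $N_C(M)$. Since $d_7$ is the product of the nonzero linear forms on $M$,

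$$d_7=y\,n_1n_2(n_1+n_2)=(1+g)(y\,n_1^2n_2).$$

The pair $(0,\,y\,n_1^2n_2P)$ lies in $\Lambda$, so it comes from a class of $H^*(C)$. Let $\gamma\in H^*(N)$ be the transfer of that class. Then $\gamma$ vanishes on $E$ and $F$, and $\gamma|_M=w$. Moreover $\gamma$ vanishes on every elementary abelian subgroup of $N$ not contained in $C$, since there it is a proper transfer.

Now (2) and Lemma 1.3(4) give $(\mathrm{tr}_N^G\gamma)|_E=0$. For $X=M$, only the cosets with $x^{-1}Mx\subset C$ contribute to (2). Such a conjugate is maximal elementary abelian of rank three, so by Lemma 1.2 it is conjugate to $M$ in $C$. The contributing cosets are therefore those with a representative in $N_G(M)$. Each contributes $w$, and their number $[N_G(M):N_N(M)]$ is odd by Lemma 1.3(3). Thus $\mathrm{tr}_N^G\gamma$ restricts to $(0,w)$. ∎

**Theorem 4.2**:
*Put $h_8=d_2^4$ and $h_{12}=d_3^4$ in $H^*(V)$. There is a short exact sequence*

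$$0\to H^*(Ly)\to H^*(E)^{A_7}\oplus \mathbb F_2[d_4^2,d_6^2,d_7](1,d_4d_7,d_6d_7,d_4d_6d_7)\to \mathbb F_2[h_8,h_{12}]\to 0,$$

*in which the first map is restriction to $E$ and $M$, and the second is $(u,w)\mapsto u|_V+w|_V$. The classes $d_8,d_4^2$ map to $h_8$, and the classes $d_{12},d_6^2$ map to $h_{12}$.*

**Proof**: Let $u\in H^*(E)^{A_7}$. The ring $\mathbb F_4[b^4,b'^4]$ equals $\mathbb F_4[\beta_1^4,\beta_2^4]$, so by Lemma 2.1 the class $u|_V$ is a fourth power in $H^*(V)$. By Lemma 1.3(2) it is $GL(V)$-invariant, and hence so is its unique fourth root. Thus $u|_V\in\mathbb F_2[h_8,h_{12}]$. By (1), every element of this ring arises in this way.

Again by (1), the preimage of $\mathbb F_2[h_8,h_{12}]$ in $\mathbb F_2[d_4,d_6,d_7]$ is

$$\mathbb F_2[d_4^2,d_6^2]\oplus d_7\,\mathbb F_2[d_4,d_6,d_7]=\mathbb F_2[d_4^2,d_6^2,d_7](1,d_4d_7,d_6d_7,d_4d_6d_7).$$

The theorem now follows from Proposition 4.1. ∎
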